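# Potentials in $L^d(\mathbb R^d)$ without Absolutely Continuous Spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $d\ge3$ we determine the exponents $p$ for which every bounded potential in $L^p(\mathbb R^d)$ preserves the absolutely continuous spectrum of the Laplacian. They are exactly $p<d$, the range covered by Cook's method. At the endpoint, a generic continuous potential in $L^d$ that vanishes at infinity has purely singular continuous spectrum on $(0,\infty)$. The same holds in the Lorentz spaces $L^{d,q}$ for every finite $q>2$.

## 1. Introduction

A basic question in spectral theory is how much decay a potential needs in order to leave the absolutely continuous (a.c.) spectrum in place. Let $H_V=-\Delta+V$ on $L^2(\mathbb R^d)$, with $V$ real and bounded. We ask for which $p$
$$V\in L^p(\mathbb R^d)\ \Longrightarrow\ [0,\infty)\subset\sigma_{\rm ac}(H_V).\tag{1.1}$$

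For $d=1$ the answer is $p\le2$. Deift–Killip [DK] proved the positive half with a sum rule, and sparse potentials [P, KLS] give the negative half. For $d\ge3$, Cook's method [C] gives (1.1) for $p<d$. Simon [S2] conjectured that
$$\int V(x)^2\langle x\rangle^{1-d}\,dx<\infty\tag{1.2}$$
suffices, which would have given every $p<2d$; see the surveys [DKi, D]. Recently Becker–Yang [BY] disproved this conjecture with a construction based on lenses. Their examples have pure point spectrum and obey a weighted $L^2$ condition stronger than (1.2).

This raises the question of where the threshold in (1.1) lies, and whether Cook's range can be extended at all. The case $p=d$ has a difficulty of its own. A potential of size $\epsilon/R$ on the shell $|x|\sim R$ has $L^d$ norm of order $\epsilon$, and it changes a passing wave by $O(\epsilon)$. So an $L^d$ potential cannot contain infinitely many lenses or mirrors of full aperture. To our knowledge, no counterexample in $L^d$ has been given.

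We use the Lorentz functionals
$$\|V\|_{d,q}=\Big(\int_0^\infty t^{q-1}\,|\{|V|>t\}|^{q/d}\,dt\Big)^{1/q},\qquad 1\le q<\infty .$$
They are equivalent to norms. The spaces $L^{d,q}$ increase with $q$, and $L^{d,d}=L^d$. Fix $q\in(2,\infty)$ and a bounded positive function $\nu$ on $[0,\infty)$ that decreases to $0$. Let $X$ be the closure of the real functions in $C_c^\infty(\mathbb R^d)$ with respect to
$$\|V\|_X=\|V\|_\infty+\|V\|_{d,q}+\Big(\int V^2\langle x\rangle^{2-d}\nu(|x|)\,dx\Big)^{1/2}.\tag{1.3}$$

**Theorem 1.1.** *Let $d\ge3$. For a dense $G_\delta$ set of $V\in X$, the operator $H_V$ has no a.c. spectrum, its essential spectrum is $[0,\infty)$, and its spectrum in $(0,\infty)$ is purely singular continuous.*

**Corollary 1.2.** *For $d\ge3$, (1.1) holds for all bounded real $V$ if and only if $p<d$.*

*Remarks.* 1. Cook's argument works in $L^{d,1}$ (Proposition 2.1). It also shows that the power $2-d$ in (1.3) cannot be raised.

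2. We do not decide the range $1<q\le2$, and we do not treat $d=2$. Our conclusion is singular continuous spectrum, whereas [BY] obtain pure point spectrum.

The proof rests on the gap between the exponents $2$ and $q$. We send an outgoing wave through $N$ widely separated screens of strength $\epsilon$, designed to multiply its angular profile by a Riesz product. The entropy gained by the angular distribution is about $N\epsilon^2$, while the cost in $L^{d,q}$ is $(N\epsilon^q)^{1/q}$. So, at negligible cost, the wave can be concentrated on an arbitrarily small set of directions. Strong potentials are cheap on such a set. We use them to feed the wave into thin waveguides that bring it back to the origin.

Several ingredients are classical: Kakutani's computation for product measures [Ka], sparse scales as in [P], Simon's category method [S1], and Gaussian beams and curved waveguides [R, DE]. For the use of focusing against a.c. spectrum, see [BY].

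Section 2 reduces Theorem 1.1 to a statement about returning waves. Section 3 treats one screen, and Section 4 treats the cascade of screens. Section 5 studies a single waveguide. Section 6 returns narrow beams, and Section 7 handles the general case.

Throughout, $d\ge3$, potentials are real, and an unmarked norm is an $L^2$ norm or an operator norm.

## 2. An Abstract Criterion

Write $\xi=k\theta$, with $k=|\xi|$ and $\theta$ in the unit sphere $\mathbb S$. For $t>0$ define the unitary map
$$(\mathcal D_t\phi)(x)=(2it)^{-d/2}e^{i|x|^2/4t}\phi(x/2t).$$
Direct calculation gives
$$(i\partial_t-H_V)\mathcal D_t\phi=\mathcal D_t\Big(i\partial_t+\frac{\Delta_\xi}{4t^2}-V(2t\xi)\Big)\phi .\tag{2.1}$$
We let the wave operators act on Fourier transforms:
$$\Omega_\pm^Va=\lim_{t\to\pm\infty}e^{itH_V}e^{-itH_0}\check a .$$
Then $\Omega_+^Va=\lim_{t\to\infty}e^{itH_V}\mathcal D_ta$, and
$$\overline{\Omega_+^Va^\dagger}=\Omega_-^Va,\qquad a^\dagger(\xi):=\overline{a(-\xi)}.\tag{2.2}$$

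**Proposition 2.1** (Cook's method). *If $V\in L^{d,1}\cap L^\infty$, then $\Omega_+^V$ exists, so $[0,\infty)\subset\sigma_{\rm ac}(H_V)$.*

*Proof.* By (2.1), it suffices to show that $\int_1^\infty\|V(2t\,\cdot)a\|\,dt<\infty$ for $a\in C_c^\infty$. If $V$ is the indicator of a set $B$, the integrand is at most $C\min(1,t^{-d/2}|B|^{1/2})$. The integral is then at most $C|B|^{1/d}$. Now write $|V|=\int_0^\infty1_{\{|V|>\tau\}}d\tau$. ∎

Since $L^p\cap L^\infty\subset L^{d,1}$ for $p<d$, Corollary 1.2 follows from this and from Theorem 1.1 with $q=d$.

For $V\in C_c^\infty$ we use the following standard facts [RS, Y].

- $H_V$ is purely a.c. on $(0,\infty)$, and $\Omega_\pm^V$ are isometries onto the corresponding spectral subspace.
- The unitary $S=(\Omega_+^V)^*\Omega_-^V$ is a direct integral of unitaries $S(k)$ on $L^2(\mathbb S)$.
- $S(k)$ is norm continuous in $k>0$, and $S(k)-1$ is compact.

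Let $I=[k_-,k_+]\subset(0,\infty)$. Let $\mathcal A_I$ be the set of smooth functions with compact support in $\{k_-<k<k_+,\ 0<|\theta_d|<1\}$. It is dense in $\mathcal H_I=L^2(\{|\xi|\in I\})$. Sections 3–7 prove the following result.

**Theorem 2.2** (Return Theorem). *Let $V\in C_c^\infty$, let $\mathcal F\subset\mathcal A_I$ be finite, and let $\eta>0$. There are a bounded, compactly supported $W$, a number $\ell>1/\eta$, and a continuous $\Theta:\mathbb R\to\mathbb R$ such that*
$$\|W\|_X<\eta,\qquad\|\ell^{-1}\Theta(k^2)-k\|_{C^2(I)}<\eta,\tag{2.3}$$
$$\|e^{-i\Theta(H_{V+W})}\Omega_+^Va-\Omega_-^Va\|<\eta\qquad(a\in\mathcal F).\tag{2.4}$$

*Proof of Theorem 1.1, given Theorem 2.2.* Let $f\in L^2$, let $0\le\chi\in C_c((0,\infty))$, and let $\delta>0$. Let $\mathcal G(f,\chi,\delta)$ be the set of bounded $V$ for which some continuous $\psi$ satisfies
$$0\le\psi\le\chi,\qquad\int\psi\,dE<\delta,\qquad\langle f,(\chi-\psi)(H_V)f\rangle<\delta .$$
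This condition is open under strong resolvent convergence. If it holds for every $\delta$, then the a.c. part of the spectral measure of $f$ vanishes on $\{\chi>0\}$.

We claim that $\mathcal G(f,\chi,\delta)\cap X$ is dense in $X$. Fix $V\in C_c^\infty$, and choose $I$ so that $\chi(k^2)$ is supported in its interior.

The spectrum of each $S(k_0)$ is countable and compact. So there is a continuous function on the unit circle, with values in $[0,1]$ and arbitrarily small mean, that equals $1$ near this spectrum. By norm continuity and a partition of unity, there are finitely many such functions $\varphi_j$, and continuous $\chi_j\geq0$, with
$$\sum_j\chi_j^2=\chi,\qquad \operatorname{mean}(\varphi_j)\int\chi<\delta/2,\qquad\varphi_j(S(k))=1\ \text{ for }k^2\in\operatorname{supp}\chi_j .$$

Apply Theorem 2.2 with $\eta=1/n$ to the first $n$ members of a sequence in $\mathcal A_I$ that is dense in $\mathcal H_I$. Put $H_n=H_{V+W_n}$ and $U_n=e^{-i\Theta_n(H_n)}$. Then $U_n\Omega_+^V\to\Omega_+^VS$ strongly on $\mathcal H_I$. Since $U_n$ and $S|_{\mathcal H_I}$ are unitary, the same holds for all integer powers. Hence $\varphi_j(U_n)\Omega_+^V\to\Omega_+^V\varphi_j(S)$ strongly on $\mathcal H_I$.

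Set $\psi_n=\sum_j\chi_j^2\,\varphi_j(e^{-i\Theta_n})$. We have $\chi_j(H_n)f\to\chi_j(H_V)f=\Omega_+^Va_j$, where $a_j$ is supported in $\{k^2\in\operatorname{supp}\chi_j\}$. Therefore
$$\langle f,(\chi-\psi_n)(H_n)f\rangle\to\sum_j\langle a_j,(1-\varphi_j(S))a_j\rangle=0 .$$
By (2.3) and integration by parts, $e^{-im\Theta_n(k^2)}\to0$ weakly in $L^2(I)$ for each integer $m\ne0$. It follows that $\lim\int\psi_n\le\delta/2$. So $V+W_n\in\mathcal G(f,\chi,\delta)$ for large $n$.

Now mollify $W_n$. The sup norm does not increase, the mollifications converge in the other two norms in (1.3), and the operators converge in the strong resolvent sense. This proves the claim.

Intersect these dense open sets over a countable dense set of $f$, a sequence of $\chi$ whose positivity sets cover $(0,\infty)$, and $\delta=1,\frac12,\dots$. By Baire's theorem, we get a dense $G_\delta$ with no a.c. spectrum in $(0,\infty)$. Every $V\in X$ vanishes at infinity, so $\sigma_{\rm ess}(H_V)=[0,\infty)$.

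Finally, by [S1, Theorem 1.1], in a complete metric space of self-adjoint operators whose convergence implies strong resolvent convergence, those with no eigenvalue in a given closed set form a $G_\delta$. For the closed sets $[1/n,n]$, this $G_\delta$ contains $C_c^\infty$ and so is dense. ∎

## 3. Screens

Let $y$ be a smooth map from an open set $O\subset\mathbb S$ to $\mathbb R^m$ with $\nabla y_i\cdot\nabla y_j=\mathfrak g(\theta)\delta_{ij}$. Let $v(r,k,\theta,Y)$ be smooth, periodic in $Y\in\mathbb R^m$, and equal to $1$ for $r\le r_0$, where $r_0>0$. Assume that $v$ and all its derivatives with respect to $r\partial_r,\partial_k,\partial_\theta,\partial_Y$ are bounded, locally uniformly in $(k,\theta)$.

Given $R$ and a potential $W$, put
$$\mathcal E(r,\xi)=\Big[2ik\,\partial_rv+\mathfrak g\,r^{-2}\Delta_Yv-R\,W(Rr\theta)\,v\Big]_{Y=\sqrt R\,y(\theta)} .$$

**Proposition 3.1.** *Let $V\in C_c^\infty$, let $a\in\mathcal A_I$ be supported over $O$, and let $\|W\|_\infty\le C_0/R$. Put*
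$$\phi(t,\xi)=a(\xi)\,v\big(2tk/R,k,\theta,\sqrt R\,y(\theta)\big).$$
*For large $R$ and all $t\ge\sqrt R$,*
$$\|e^{-itH_{V+W}}\Omega_+^Va-\mathcal D_t\phi(t)\|\le\frac C{\sqrt R}+\frac1R\int_0^t\|a(\xi)\,\mathcal E(2t'k/R,\xi)\|\,dt',$$
*where $C$ depends only on $V,a,v,y,C_0$.*

*Proof.* For large $t$ we have $V\mathcal D_ta=0$. So (2.1) gives $\|e^{-itH_V}\Omega_+^Va-\mathcal D_ta\|\le C/t$. At $t=\sqrt R$ we have $\phi=a$, and replacing $H_V$ by $H_{V+W}$ costs at most $C_0R^{-1/2}\|a\|$. This proves the bound at that time.

For later times, insert $\phi$ in (2.1). The time derivative, the potential, and the part of $\Delta_\xi$ in which both derivatives fall on $Y$ add up to $R^{-1}a\,\mathcal E$. The remaining terms are $O(t^{-2})$ for $t\le r_0R/2k_+$, and $O(\sqrt R\,t^{-2})$ afterwards. Their integral over $[\sqrt R,\infty)$ is $O(R^{-1/2})$. Duhamel's formula completes the proof. ∎

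## 4. The Cascade

Call a set $\Sigma\subset\mathbb S$ *symmetric* if $\Sigma=-\Sigma$.

**Theorem 4.1.** *Let $V\in C_c^\infty$, let $\mathcal F\subset\mathcal A_I$ be finite, and let $\eta,\eta'>0$. There are $W_1\in C_c^\infty$ with $\|W_1\|_X<\eta$, an open symmetric set $\Sigma$ with $|\Sigma|<\eta'$, a smooth real function $\Gamma(k)$, and a real even function $Q(\theta)$ with the following property. For each $a\in\mathcal F$, the function $Qa$ lies in $\mathcal A_I$, is supported over $\Sigma$, and satisfies*
$$\|\Omega_\pm^Va-\Omega_\pm^{V+W_1}(e^{\pm i\Gamma}Qa)\|<\eta .\tag{4.1}$$

*Remarks.* 1. It is essential that $Q$ is real and even. This is why the screens undo the concentration when the wave comes back.

2. The set $\Sigma$ is a large deviation event for surface measure, but it is typical for the tilted measure carried by the wave.

*Proof.* We may assume that $\mathcal F$ is invariant under $\dagger$. By (2.2), it then suffices to treat the upper sign.

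*Step 1: one screen.* Let $y(\theta)=\arcsin\theta_d$ on $O=\{|\theta_d|<1\}$, so that $\mathfrak g=1$. For real $U\in C_c^\infty((0,\infty))$, solve
$$2ik\,\partial_rv=-r^{-2}\partial_Y^2v+\epsilon\,U(r)\cos Y\;v,\qquad Y\in\mathbb T=\mathbb R/2\pi\mathbb Z,$$
with $v=1$ for small $r$. Give $\mathbb T$ its normalized measure. The solution is smooth and has norm $1$ in $L^2(\mathbb T)$. Beyond the support of $U$ it equals $\exp(-\frac i{2kr}\partial_Y^2)v_\infty$ for a smooth function $v_\infty(k,Y)$. So the hypotheses of Section 3 hold.

By Duhamel's formula, uniformly for $k\in I$,
$$v_\infty=1+\epsilon\,g_U(k)\cos Y+O(\epsilon^2)\ \text{ in }L^2(\mathbb T),\qquad g_U(k)=\frac1{2ik}\int U(r)e^{-i/(2kr)}dr.\tag{4.2}$$

Fix $\chi_0\in C_c^\infty(O)$ equal to $1$ on the directions in the supports of the members of $\mathcal F$. Put
$$W^{(R)}(x)=\epsilon R^{-1}U(|x|/R)\,\chi_0(\hat x)\cos\big(\sqrt R\,y(\hat x)\big),\qquad\hat x=x/|x|.$$
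Then $\mathcal E=0$ wherever $\chi_0=1$. Let $t\to\infty$ in Proposition 3.1. For any $V'\in C_c^\infty$ and any $a'\in\mathcal A_I$ supported where $\chi_0=1$, we get
$$\Omega_+^{V'}a'=\Omega_+^{V'+W^{(R)}}\big(a'\,v_\infty(k,\sqrt R\,y)\big)+O(R^{-1/2}).\tag{4.3}$$

*Step 2: the choice of $U$.* The real linear space of functions $g_U$ is dense in $C(I;\mathbb C)$. If not, the Hahn–Banach theorem gives a nonzero complex measure $m$ on $I$ such that $\operatorname{Re}\int e^{-it/k}dm(k)=0$ for all $t>0$. By analyticity this holds for all real $t$. The left side is the Fourier transform of a sum of two measures, carried by the disjoint sets $\{1/k:k\in I\}$ and $\{-1/k:k\in I\}$. Both must vanish, a contradiction.

Given a large $T$, choose $U$ with $\sup_I|g_U-1|\le1/T$. Let $N$ be large and put $\epsilon=\sqrt{T/N}$.

*Step 3: the product.* Put
$$P_1(Y)=\frac{1+\epsilon\cos Y}{(1+\epsilon^2/2)^{1/2}},\qquad P(Y_1,\dots,Y_N)=\prod_{i=1}^NP_1(Y_i).$$
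These are positive unit vectors in $L^2(\mathbb T)$ and $L^2(\mathbb T^N)$. For large $N$, (4.2) gives $\|v_\infty-P_1\|\le2\epsilon/T$. Hence $\operatorname{Re}\int P_1v_\infty\ge1-2\epsilon^2/T^2$. Define $\Gamma(k)=N\arg\int P_1v_\infty$. Then
$$\Big\|\prod_iv_\infty(k,Y_i)-e^{i\Gamma(k)}P\Big\|^2=2-2\Big|\int P_1v_\infty\Big|^N\le\frac4T.\tag{4.4}$$
On the other hand,
$$\int_{\mathbb T^N}P=(1+\epsilon^2/2)^{-N/2}\le e^{-T/5}.$$
Take a smooth $0\le\chi_1\le1$ that vanishes on $(-\infty,2]$ and equals $1$ on $[3,\infty)$. Put $Q=P\chi_1(e^{-T/10}P)$. Then
$$\|P-Q\|^2\le3e^{T/10}\int P\le3e^{-T/10}.\tag{4.5}$$

*Step 4: sparse scales.* Substitute $Y_i=\sqrt{R_i}\,y(\theta)$. Since $y$ is odd, $P$ and $Q$ become even functions of $\theta$.

If $\Phi$ is continuous on $I\times\mathbb T^N$ and $g\in L^1(\{k\in I\})$, then
$$\int g(\xi)\,\Phi\big(k,\sqrt{R_1}y,\dots,\sqrt{R_N}y\big)\,d\xi\to\int g(\xi)\int_{\mathbb T^N}\Phi(k,Y)\,dY\,d\xi\tag{4.6}$$
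as $R_1\to\infty$ and all $R_{i+1}/R_i\to\infty$. For trigonometric polynomials in $Y$, this is the Riemann–Lebesgue lemma. The general case follows by uniform approximation.

Let $\Sigma=\{\theta:0<|\theta_d|<1,\ P>e^{T/10}\}$. Choose $R_1\ll\dots\ll R_N$ in succession and put $W_1=\sum_iW^{(R_i)}$. Apply (4.3) $N$ times, taking each $R_i$ so large that the error is below $1/(NT)$. By (4.4)–(4.6), we can arrange that the left side of (4.1) is at most $CT^{-1/2}$, where $C$ depends only on $\mathcal F$. By (4.6) and Chebyshev's inequality, we can also arrange that $|\Sigma|\le2|\mathbb S|e^{-T/5}$. Both bounds are as required if $T$ was chosen large.

*Step 5: the cost.* The screens have disjoint supports. The $i$th has size at most $C\epsilon/R_i$ and lies in $\{cR_i\le|x|\le CR_i\}$, with constants depending on $U$ but not on $N$. Set $R_{N+1}=\infty$. For $C\epsilon/R_{i+1}\le t<C\epsilon/R_i$, we have $|\{|W_1|>t\}|\le C'R_i^d$. Thus
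$$\|W_1\|_{d,q}\le C\epsilon N^{1/q}=C\sqrt T\,N^{1/q-1/2},\qquad\|W_1\|_{d,2}\le C\sqrt T .$$
The first quantity is small for large $N$, because $q>2$. The Hardy–Littlewood rearrangement inequality gives
$$\int W^2|x|^{2-d}dx\le C\|W\|_{d,2}^2.\tag{4.7}$$
So the last term of (1.3) is at most $C\sqrt{T\nu(cR_1)}$. This term and $\|W_1\|_\infty$ are small for large $R_1$. ∎

## 5. A Single Loop

This section and the next use three large parameters, chosen in the order $\Lambda,R,\ell$. Put
$$M=\Lambda^{d+2},\quad h=(MR)^{-1/2},\quad w_0=\frac{hR}{\sqrt\Lambda}=\Big(\frac R{M\Lambda}\Big)^{1/2},\quad t_1=\frac{3R}{k_-},\quad r_1=\frac{7k_+}{k_-}.$$
We assume $w_0\ge1$. The constants $C,c$ depend only on $d$ and $I$. The constants $C_R$ may also depend on $\Lambda$ and $R$, but not on $\ell$. We write $o(1)$ for a quantity that vanishes when first $\ell\to\infty$ and then $R\to\infty$, with everything else fixed.

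Fix a smooth simple closed plane curve $\mathbf c(s)$, $s\in\mathbb R/\mathbb Z$, parametrized by arc length, with three properties:

- $\mathbf c(s)=(s,0)$ for $|s|\le c_0$, where $0<c_0<1/4$;
- $\mathbf c(-s)$ is the mirror image of $\mathbf c(s)$ in the vertical axis;
- $|\mathbf c(s)|$ is strictly increasing on $[0,1/2]$.

A circle flattened near its lowest point will do.

A *loop with axis $\theta$* is a copy of $\ell\mathbf c(s/\ell)$, $0\le s\le\ell$, in a plane through the origin of $\mathbb R^d$, with initial direction $\theta$. Traversed backwards, it is a loop with axis $-\theta$. Its curvature obeys $\kappa(\ell-s)=\kappa(s)$ and $|\kappa^{(j)}|\le C\ell^{-1-j}$ for $j\le2$.

We use tubular coordinates $(s,z)$, where $z\in\mathbb R^{d-1}$ and $z_1$ is the normal coordinate in the plane of the loop. With $J=1-\kappa z_1$,
$$\Delta=J^{-2}\partial_s^2+J^{-3}\kappa'z_1\partial_s+\Delta_z-J^{-1}\kappa\,\partial_{z_1}.\tag{5.1}$$

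Choose a smooth width $w(s)=w(\ell-s)$ on $[R,\ell-R]$ that equals $hs/\sqrt\Lambda$ on $[R,r_1R]$, is constant on $[c_0\ell,(1-c_0)\ell]$, and satisfies
$$c\le\frac{w(s)}{w_0(s/R)^{2/7}}\le C,\qquad|w^{(j)}|\le Cws^{-j}\qquad(R\le s\le\tfrac34\ell,\ j\le3).$$
Put
$$K=c_1\sqrt\Lambda\,\log(1+w/w_0),\qquad\varrho=Kw,$$
with $c_1=c_1(d,I)$ so small that $\varrho(s)\le hs/8$. The *tube* is the part of $\{R<s<\ell-R,\ |z|\le\varrho(s)\}$ that lies in $\{|x|\ge2R\}$. In this section, $H$ is a Schrödinger operator whose potential on the tube is
$$w^{-4}|z|^2-(d-1)w^{-2}.\tag{5.2}$$

Let $G_w(z)=(\pi w^2)^{-(d-1)/4}e^{-|z|^2/2w^2}$. Let $0\le\zeta\le1$ be a smooth radial function supported in the unit ball and equal to $1$ for $|z|\le1/2$. Put $\gamma(s)=\frac12\int_R^s\kappa^2w^4$, so that $0\le\gamma\le C_R\ell^{1/7}$, and let $\gamma_*=\gamma(\ell-R)$. Our approximate solution is
$$u_k(s,z)=e^{i(ks+k^3\gamma(s))}\,\zeta(z/\varrho)\,G_w(z+k^2\kappa w^4e_1)\Big(1+\frac{ikw'|z|^2}{2w}\Big).$$
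The symmetry of $w$ and $\kappa$ gives
$$\overline{u_k(\ell-s,z)}=e^{-i(k\ell+k^3\gamma_*)}u_k(s,z).\tag{5.3}$$

**Proposition 5.1.** *Let $k\in I$.*

(a) *For $2R\le s\le c_0\ell$, we have $(H-k^2)u_k=e^{iks}\sum_{j=0}^2k^j\rho_j(s,z)$, where*
$$\|\rho_j(s,\cdot)\|\le C\Lambda^{-1}R^{3/7}s^{-10/7}.$$

(b) *For $c_0\ell\le s\le3\ell/4$, we have $(H-k^2)u_k=e^{i(ks+k^3\gamma)}\rho(k,s,z)$, where $\|\partial_k^m\rho(k,s,\cdot)\|\le C_R\ell^{-8/7}$ for $m\le3$.*

*Proof.* (a) Here $\kappa=\gamma=0$. Let $\mathfrak h$ be $-\Delta_z$ plus the potential (5.2). Then
$$e^{-iks}(H-k^2)e^{iks}=-2ik\partial_s-\partial_s^2+\mathfrak h .$$
We have $\mathfrak hG_w=0$ and
$$\mathfrak h(|z|^2G_w)=4\Big(\frac{|z|^2}{w^2}-\frac{d-1}2\Big)G_w,\qquad\partial_sG_w=\frac{w'}w\Big(\frac{|z|^2}{w^2}-\frac{d-1}2\Big)G_w .$$
So the last factor in $u_k$ cancels the term $-2ik\partial_sG_w$. The remaining terms with no derivative on $\zeta$ have $L^2_z$ norm at most $Cw^2/s^2$.

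The terms with a derivative on $\zeta$ are supported in $|z|\ge Kw/2$. Since $w^2\le Cs$, their norm is at most $Cw^{-2}e^{-K^2/16}$. We have $K^2\ge c\Lambda\log^2(1+s/R)$, and $M$ is a power of $\Lambda$. Therefore
$$e^{-K^2/16}\le C(M\Lambda s/R)^{-2}\le Cw^4/s^2 .$$
The whole error is thus $O(w^2/s^2)$, which implies the stated bound. The error is a quadratic polynomial in $k$, so its coefficients obey the same bound.

(b) Here $w$ is constant and of order $\ell^{2/7}$, and the Gaussian is shifted by $O(\ell^{-1/7}w)$. The term $-J^{-2}\partial_s^2$ in (5.1) produces the multiplier
$$J^{-2}(k+k^3\gamma')^2=k^2+2k^2\kappa z_1+k^4\kappa^2w^4+O\big(\ell^{-2}|z|^2+\ell^{-3}w^4|z|+\ell^{-4}w^8\big).$$
The second and third terms complete $w^{-4}|z|^2$ to $w^{-4}|z+k^2\kappa w^4e_1|^2$. The resulting oscillator annihilates the shifted Gaussian.

The largest remaining term comes from differentiating the shift in $s$. It has norm $O(w^3\ell^{-2})=O(\ell^{-8/7})$. The term $\kappa\partial_{z_1}$ contributes $O(\ell^{-9/7})$. Derivatives of $\zeta$ contribute $O(e^{-c\log^2\ell})$, and all other terms are $O(\ell^{-10/7})$. Differentiation in $k$ does not worsen these bounds. ∎

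Take $\tilde\chi\in C_c^\infty((0,\infty))$ equal to $1$ near $\{k^2:k\in I\}$, and define
$$F(E)=\tilde\chi(E)\Big(\tfrac12E^{1/2}+\frac{\gamma_*}{2\ell}E^{3/2}-\frac{t_1}\ell E\Big),\qquad\Theta_0(E)=2\ell F(E)+2t_1E .$$
For $k\in I$ we have
$$\Theta_0(k^2)=k\ell+k^3\gamma_*,\qquad\|F(k^2)-k/2\|_{C^4(I)}\le C_R\ell^{-6/7}.\tag{5.4}$$
Once $\ell$ is large in terms of $R$, the function $F$ stays in a fixed bounded subset of $C_c^\infty$.

Let $\beta(s)$ be a smooth cutoff supported in $[2R,3\ell/4]$ and equal to $1$ on $[3R,2\ell/3]$. We take it to vary on the scale $R$ at the left end and on the scale $\ell$ at the right end. For $f\in C_c^\infty((k_-,k_+))$ and $0\le t\le\ell$, put
$$\Psi[f]=\frac{\beta(s)}{\sqrt{2\pi}}\int f(k)u_k\,dk,\qquad\mathcal R[f]=H\Psi[f]-\Psi[k^2f],\qquad f^t=e^{-it_1k^2-itF(k^2)}f .$$
Note that $f^\ell=e^{-i\Theta_0(k^2)/2}f$. Let $\Psi^-$ be the same operator for the reversed loop.

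**Proposition 5.2.** (a) *We have $\|\mathcal R[f^t]\|\le m_1(t)\|f\|+m_2(t)\|f\|_{C^3}$, where $\int_0^\ell m_1\le C/\Lambda$ and $\int_0^\ell m_2=o(1)$.*

(b) *Up to an error of norm at most $C\Lambda^{-1}\|f\|+o(1)\|f\|_{C^3}$,*
$$\Psi[f^0]=(2it_1)^{-1/2}e^{is^2/4t_1}f(s/2t_1)\,\zeta(z/\varrho)\,G_w(z).$$

(c) *Up to an error of norm $o(1)\|f\|_{C^3}$, we have $\overline{\Psi^-[(\bar f)^\ell]}=\Psi[f^\ell]$.*

*All these functions and errors are supported in the tube.*

*Proof.* Suppose that $\|\partial_k^m\rho(k,s,\cdot)\|\le B$ for $m\le3$. Factor out $e^{ik(s-t/2)}$ in the integral below. By (5.4), the rest of the phase is $O(\ell^{1/7})$ in $C^3(I)$. Three integrations by parts give
$$\Big\|\int f^te^{i(ks+k^3\gamma)}\rho\,dk\Big\|_{L^2_z}\le C_RB\,\big\langle\ell^{-1/7}(s-t/2)\big\rangle^{-3}\|f\|_{C^3}.\tag{5.5}$$

(a) We split the range of $s$ into three parts.

If $s\ge c_0\ell$, then (5.5) and Proposition 5.1(b) give a contribution at most $C_R\ell^{-15/14}\|f\|_{C^3}$. Its integral in $t$ is $O(\ell^{-1/14})\|f\|_{C^3}$. The terms with a derivative on $\beta$ are smaller, since $|s-t/2|\ge\ell/6$ on their support.

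If $3R+t/4\le s\le c_0\ell$, then Proposition 5.1(a) and Plancherel's theorem give a contribution at most
$$C\Lambda^{-1}R^{3/7}(R+t)^{-10/7}\|f\|.$$
This defines $m_1$.

If $2R\le s\le\min(3R+t/4,c_0\ell)$, consider the phase $ks-t_1k^2-tF(k^2)$. Its derivative is at most $-3R-t/12$, and its next three derivatives are $O(R+t)$. The error, including the terms from $\beta$, is $e^{iks}$ times a polynomial in $k$ with coefficients bounded in $L^2_z$. Three integrations by parts give a contribution at most $C(R+t)^{-5/2}\|f\|_{C^3}$.

(b) By (5.5), the part with $s\ge c_0\ell$ is negligible. On the straight part, the term containing $w'$ has norm at most $C\sup|ww'|\,\|f\|\le C\Lambda^{-1}\|f\|$. The other term is $\beta\zeta G_w$ times the one-dimensional free evolution of $\check f$ at time $t_1$. That evolution equals $(2it_1)^{-1/2}e^{is^2/4t_1}f(s/2t_1)$, up to an $L^2$ error at most $\|f''\|/4t_1$. On the support of this function, $\beta=1$.

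(c) By (5.3), the left side is $\Psi[f^\ell]$ with $\beta(\ell-s)$ in place of $\beta(s)$. The two cutoffs agree for $|s-\ell/2|\le\ell/6$. Elsewhere, use (5.5) with $t=\ell$. ∎

## 6. The Narrow Beam Case

Put $\omega=e^{-i\pi(d-1)/4}$.

**Theorem 6.1.** *Given $I$ and $\eta>0$, there are $\Lambda$ and $C_*$ with the following property. Let $V\in C_c^\infty$, let $\Sigma\subset\{\theta_d\neq0\}$ be open and symmetric, and let $\mathcal F\subset\mathcal A_I$ be a finite set of functions supported over $\Sigma$. For all large $R$, and then all large $\ell$, there is a compactly supported $W_2$ such that*
$$\|W_2\|_\infty\le C_*/R,\qquad\|W_2\|_{d,1}\le C_*|\Sigma|^{1/d},\tag{6.1}$$
$$\|e^{-i\Theta_0(H_{V+W_2})}\Omega_+^Vb-\omega^2\Omega_-^Vb\|\le\eta(1+\|b\|)\qquad(b\in\mathcal F).\tag{6.2}$$

*Remark.* The constant $C_*$ does not depend on $V$, $\Sigma$ or $\mathcal F$. This is what allows us to combine the result with Theorem 4.1.

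*Proof.* We may assume that $\mathcal F$ is invariant under $\dagger$.

*Step 1: a lattice of loops.* Put $\lambda(\theta)=1+|\theta_d|$ and
$$y(\theta)=\sqrt M\,(\theta_1,\dots,\theta_{d-1})/\lambda(\theta).$$
This map is odd. On each open hemisphere it is a multiple of stereographic projection, and $\mathfrak g=M\lambda^{-2}$. In the coordinates $Y=\sqrt R\,y$, the metric of the sphere is $(\lambda h)^2dY^2$.

Choose a compact symmetric set $\Sigma'\subset\Sigma$ whose interior contains the directions in the supports of the members of $\mathcal F$. Let $\mathcal J$ be the set of $e\in\Sigma'$ with $Y(e)\in\mathbb Z^{d-1}$. It is symmetric. For large $R$, the unit $Y$-cubes centered at these points lie in $\Sigma$ and cover those directions. Hence
$$|\mathcal J|\,h^{d-1}\le|\Sigma|,\tag{6.3}$$
and distinct points of $\mathcal J$ are at angular distance at least $h$.

For each pair $\pm e\in\mathcal J$, we choose one loop with axis $e$. We can make distinct loops meet only at the origin, as follows. On a loop, $|x|$ determines $|x\cdot e|$. So a common point of loops with axes $e$ and $e'\ne\pm e$ satisfies $|x\cdot e|=|x\cdot e'|$. In the plane of the loop with axis $e'$, this equation defines at most two lines, neither of which is $\mathbb Re$. Choose the planes in succession. Since $d\ge3$, there is a plane through $\mathbb Re$ that contains none of the finitely many lines arising from earlier loops.

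This choice does not depend on $\ell$, and for large $\ell$ the tubes are embedded and disjoint. On the straight parts this holds because $\varrho\le hs/8$. Elsewhere the separation is of order $\ell$, while $\varrho\le C_R\ell^{2/7}\log\ell$.

*Step 2: the potential.* Let $\varsigma$ be a smooth, even, $1$-periodic function that equals $Y^2$ on $[0,\frac14]$ and is nondecreasing on $[0,\frac12]$. For $\mu\ge0$, put
$$\alpha_\mu=Z_\mu^{-1/2}e^{-\mu\varsigma/2},\qquad Z_\mu=\int_0^1e^{-\mu\varsigma}.$$
Let $0\le\iota(r)\le1$ be smooth, equal to $0$ for $r\le1$ and to $1$ for $r\ge2$. Define
$$A(r,\theta,Y)=\prod_{i=1}^{d-1}\alpha_\mu(Y_i),\qquad\mu=\Lambda\lambda(\theta)^2\iota(r).$$
Then $A\le C\Lambda^{(d-1)/4}$ and $|\Delta_YA|\le C\Lambda^2A$.

For $x=Rr\theta$ with $1\le r<2$ and $\theta\in\Sigma$, put
$$W_2(x)=\frac{\mathfrak g}{Rr^2}\,\frac{\Delta_YA}A\Big|_{Y=\sqrt Ry(\theta)}.\tag{6.4}$$
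On the tubes, let $W_2$ be given by (5.2). Elsewhere put $W_2=0$. Write $H=H_{V+W_2}$.

The part (6.4) has size at most $C_\Lambda/R$, and its support has volume at most $C|\Sigma|R^d$. Next consider the parts of the tubes where $\min(s,\ell-s)$ is comparable to $2^nR$, with $n\ge1$. There $|W_2|\le C_\Lambda R^{-1}n^22^{-4n/7}$. By (6.3), their total volume is at most $C|\Sigma|R^d\,2^n(n2^{2n/7})^{d-1}$. Therefore
$$\|W_2\|_{d,1}\le C_\Lambda|\Sigma|^{1/d}\Big(1+\sum_{n\ge1}n^3\,2^{n(5-2d)/(7d)}\Big).$$
The series converges because $d\ge3$. This proves (6.1), uniformly in $\ell$.

*Step 3: capture.* Define an even periodic function $\varphi_\mu$ by $\varphi_\mu(0)=0$ and
$$\varphi_\mu'(Y)=\alpha_\mu(Y)^{-2}\int_Y^{1/2}\partial_\mu(\alpha_\mu^2)=\int_Y^{1/2}\big(\langle\varsigma\rangle_\mu-\varsigma(Y')\big)e^{-\mu(\varsigma(Y')-\varsigma(Y))}dY',$$
where $\langle\varsigma\rangle_\mu=\int_0^1\varsigma\alpha_\mu^2$. This is consistent, because $\int_0^{1/2}\partial_\mu(\alpha_\mu^2)=0$ makes $\varphi_\mu'$ odd and periodic. Since $\varsigma$ is monotone on $[0,\frac12]$, both $\varphi_\mu$ and $\partial_\mu\varphi_\mu$ are bounded uniformly in $\mu\ge0$.

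The function $\varphi=(\partial_r\mu)\sum_i\varphi_\mu(Y_i)$ solves $\operatorname{div}_Y(A^2\nabla_Y\varphi)=-\partial_r(A^2)$. We apply Proposition 3.1 with
$$v=A\,(1+ikr^2\mathfrak g^{-1}\varphi).$$
This function equals $1$ for $r\le1$, and it is independent of $r$ for $r\ge2$. We estimate $\mathcal E$ on the support of $b\in\mathcal F$. It vanishes for $r<1$.

For $1\le r<2$, the equation for $\varphi$ leaves only
$$\mathcal E=-2k^2\mathfrak g^{-1}\partial_r(r^2A\varphi).$$
Hence $|\mathcal E|\le C\Lambda^2M^{-1}A\le C/\Lambda$.

For $2\le r\le r_1$, consider a point in the tube with axis $e$. There $s=|x|(1+O(h^2))$ and $|z|=\lambda h|x|\,|Y-Y(e)|\,(1+O(h))$. Also $\mu w^2=(\lambda hs)^2$, and $Z_\mu=\sqrt{\pi/\mu}\,(1+O(e^{-c\Lambda}))$. It follows that
$$A=(\lambda(e)hs)^{(d-1)/2}G_w(z)\big(1+O(e^{-c\Lambda})+o(1)\big).\tag{6.5}$$
In the tube we have $\Delta_YA/A=\mu^2|Y-Y(e)|^2-(d-1)\mu$. So the right side of (6.4) differs from (5.2) by $o(1)/R$, and $\mathcal E=o(1)$.

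Still for $2\le r\le r_1$, outside the cores $\{|z|\le\varrho/2\}$ we have $A\le Ce^{-c\Lambda}$. So $|\mathcal E|\le CM\Lambda^2e^{-c\Lambda}\le C/\Lambda$ off the tubes.

For the rest of the proof, $\approx$ means equality up to an error of norm at most $C\Lambda^{-1}\|b\|+o(1)$. Since $2t_1k/R\in[6,r_1]$ for $k\in I$, Proposition 3.1 gives
$$e^{-it_1H}\Omega_+^Vb\approx\mathcal D_{t_1}(bA).\tag{6.6}$$

*Step 4: entering the tubes.* For $e\in\mathcal J$, put $f_e(k)=(\lambda(e)hk)^{(d-1)/2}b(ke)$. Let $\Psi_e$ and $\mathcal R_e$ be the operators of Section 5 for the loop with axis $e$. By Riemann sums and (6.3),
$$\sum_e\|f_e\|^2=\|b\|^2+o(1),\qquad\sum_e\|f_e\|_{C^3}^2=O(1).\tag{6.7}$$
Each tube belongs to exactly two indices. So if each $g_e$ is supported in the corresponding tube, then
$$\Big\|\sum_eg_e\Big\|^2\le2\sum_e\|g_e\|^2.\tag{6.8}$$

Multiplying the right side of (6.6) by the sum of the cutoffs $\zeta(z/\varrho)$ changes it by at most $Ce^{-c\Lambda}\|b\|$. In the tube with axis $e$, for $s\le r_1R$, we have
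$$e^{i|x|^2/4t_1}=e^{is^2/4t_1}(1+O(1/M)),\qquad b(x/2t_1)=b(se/2t_1)+o(1).$$
Combine these with (6.5), Proposition 5.2(b), (6.7) and (6.8). The result is
$$e^{-it_1H}\Omega_+^Vb\approx\omega\sum_e\Psi_e[f_e^0].\tag{6.9}$$

*Step 5: reaching the midpoints.* For a family $\mathbf f=(f_e)$, write $\Psi[\mathbf f]=\sum_e\Psi_e[f_e]$, and define $\mathcal R[\mathbf f]$ in the same way. Duhamel's formula gives
$$\|e^{i\tau H}\Psi[\mathbf f]-\Psi[e^{i\tau k^2}\mathbf f]\|\le\Big|\int_0^\tau\|\mathcal R[e^{i\tau'k^2}\mathbf f]\|\,d\tau'\Big|.$$
Integrate against the Fourier transform of $F$, which decays rapidly with uniform constants. This gives
$$\|F(H)\Psi[\mathbf f]-\Psi[F(k^2)\mathbf f]\|\le C\int\langle\tau\rangle^{-5}\|\mathcal R[e^{i\tau k^2}\mathbf f]\|\,d\tau .$$
A second use of Duhamel's formula, now for $F(H)$, gives
$$\|e^{-i\ell F(H)}\Psi[\mathbf f^0]-\Psi[\mathbf f^\ell]\|\le C\int\langle\tau\rangle^{-5}\int_0^\ell\|\mathcal R[(e^{i\tau k^2}\mathbf f)^t]\|\,dt\,d\tau .$$
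Multiplication by $e^{i\tau k^2}$ preserves the $L^2$ norm and increases the $C^3$ norm by a factor at most $C\langle\tau\rangle^3$. By Proposition 5.2(a), (6.7) and (6.8), the right side is at most $C\Lambda^{-1}\|b\|+o(1)$. With (6.9), this gives
$$e^{-i\Theta_0(H)/2}\Omega_+^Vb\approx\omega\,\Psi[\mathbf f^\ell].\tag{6.10}$$

*Step 6: time reversal.* Apply (6.10) to $b^\dagger$. Its coefficient at the index $-e$ is $\overline{f_e}$, and $\Psi_{-e}=\Psi_e^-$. Take complex conjugates and use (2.2) and Proposition 5.2(c). We get
$$e^{i\Theta_0(H)/2}\Omega_-^Vb\approx\bar\omega\,\Psi[\mathbf f^\ell].$$
Comparing with (6.10) gives $e^{-i\Theta_0(H)}\Omega_+^Vb\approx\omega^2\Omega_-^Vb$. Choose $\Lambda$ so that $C/\Lambda<\eta$. This choice depends only on $d$, $I$ and $\eta$, and (6.2) follows. ∎

## 7. The General Case

*Proof of Theorem 2.2.* Let $0<\eta_0<1$, and let $C_*$ be the constant of Theorem 6.1 for $I$ and $\eta_0$. Apply Theorem 4.1 with accuracy $\eta_0$ and with $\eta'=(\eta_0/C_*)^d$. This gives $W_1$, $\Sigma$, $\Gamma$ and $Q$, with $\Sigma\subset\{\theta_d\ne0\}$ by construction.

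Put $V_1=V+W_1$. Apply Theorem 6.1 to $V_1$, $\Sigma$ and the functions $b=Qa$, $a\in\mathcal F$. By (4.1), $\|b\|\le\|a\|+1$. Let $W=W_1+W_2$ and $H=H_{V+W}$.

We have $\|W_2\|_{d,1}\le\eta_0$. By (6.1), (4.7) and the inclusions between Lorentz spaces, $\|W\|_X\le C\eta_0$ for large $R$. From now on $C$ may depend on $d,q,\nu,I,\mathcal F$, but not on $\eta_0$.

Choose a real $\tilde\Gamma\in C_c^\infty(\mathbb R)$ with $\tilde\Gamma(k^2)=\Gamma(k)$ on $I$. This function was fixed before $R$, and $\|W_2\|_\infty\le C_*/R$. Hence
$$\|e^{\pm i\tilde\Gamma(H)}-e^{\pm i\tilde\Gamma(H_{V_1})}\|\to0\qquad\text{as }R\to\infty .$$
By (4.1) and the intertwining property of the wave operators, for large $R$,
$$\|\Omega_\pm^Va-e^{\pm i\tilde\Gamma(H)}\Omega_\pm^{V_1}b\|\le2\eta_0.\tag{7.1}$$

Define
$$\Theta=\Theta_0+2\tilde\Gamma-\tfrac\pi2(d-1).$$
By (7.1) and (6.2), each of the following equalities holds up to an error of norm $C\eta_0$:
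$$e^{-i\Theta(H)}\Omega_+^Va=\omega^{-2}e^{-i\tilde\Gamma(H)}e^{-i\Theta_0(H)}\Omega_+^{V_1}b=e^{-i\tilde\Gamma(H)}\Omega_-^{V_1}b=\Omega_-^Va .$$
For small $\eta_0$, this gives (2.4) and the first half of (2.3).

Finally, $\ell$ is chosen last and $\gamma_*\le C_R\ell^{1/7}$. So by (5.4), $\ell^{-1}\Theta(k^2)\to k$ in $C^2(I)$ as $\ell\to\infty$. This gives the second half of (2.3), with $\ell>1/\eta$. ∎
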